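\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal{M}}
\newcommand{\uc}{\mathcal{U}}
\newcommand{\xc}{\mathcal{X}}
\newcommand{\yc}{\mathcal{Y}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dc}{\mathcal{D}}
\newcommand{\kc}{\mathcal{K}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\modA}{\operatorname{mod}A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
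\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\fac}{Fac}
\DeclareMathOperator{\Ann}{Ann}

\title[Higher torsion classes and Wakamatsu's lemma]{Higher torsion classes, maximal $\tau_d$-rigid pairs and Wakamatsu's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of August, Haugland, Jacobsen, Kvamme, Palu and Treffinger embeds the functorially finite $d$-torsion classes of a $d$-cluster tilting subcategory into its maximal $\tau_d$-rigid pairs, and shows that the resulting pairs define $(d+1)$-term silting complexes. We give a short proof of this theorem in full generality, starting from the definition of a $d$-torsion class. The idea is to enlarge the $d$-torsion class to a subcategory of the derived category which is closed under ordinary extensions, so that Wakamatsu's lemma applies. Neither $d$-exact categories nor closure under $d$-extensions and $d$-quotients is needed. The associated $d$-tilting module is recovered as a by-product.
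\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Adachi, Iyama and Reiten \cite{AIR} proved that functorially finite torsion classes, basic support $\tau$-tilting pairs and basic $2$-term silting complexes over a finite-dimensional algebra determine each other. Part of this picture was recently carried over to higher Auslander--Reiten theory by August, Haugland, Jacobsen, Kvamme, Palu and Treffinger \cite{AHJKPT}. The purpose of this paper is to give a simpler proof of their main theorem.

\subsection*{Motivation and background}
In higher Auslander--Reiten theory \cite{Iyama}, the module category is replaced by a $d$-cluster tilting subcategory $\mc$. The role of torsion classes is taken by the $d$-torsion classes of J{\o}rgensen \cite{Jorgensen}, and that of support $\tau$-tilting pairs by the maximal $\tau_d$-rigid pairs of Jacobsen and J{\o}rgensen \cite{JJ}. For $d=1$, one finds the $\Ext$-projectives of a functorially finite torsion class by Wakamatsu's lemma, which requires closure under extensions. For $d>1$, a $d$-torsion class is usually not closed under extensions.

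The proof in \cite{AHJKPT} works with $d$-extensions instead. It starts from two earlier theorems: $d$-torsion classes are induced by classical torsion classes \cite{AJST}, and they are the subcategories closed under $d$-extensions and $d$-quotients \cite{Char}. From these it obtains a $\tau_d$-rigid pair, whose summands are counted by tilting theory over a factor algebra. To prove maximality, it lifts $\mc$ to a $d$-cluster tilting subcategory of an exact category of complexes, develops $d$-torsion classes in exact categories, and matches the faithful $d$-torsion classes of the lift with the $d$-torsion classes of $\mc$. We show that all these steps can be avoided.

\subsection*{Main results}
Let $\mc$ be a $d$-cluster tilting subcategory of $\modA$, where $A$ is a finite-dimensional algebra over an arbitrary field. The terminology below is recalled in Section~\ref{sec:background}. The first statement is \cite[Theorem 1.1]{AHJKPT}.

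\begin{theorem}[Theorem~\ref{thm:pair}]\label{intro:main}
Every functorially finite $d$-torsion class $\uc\subseteq\mc$ has a basic $\Ext^d$-projective generator $M_\uc$. Let $P_\uc$ be the maximal basic projective module with $\Hom_A(P_\uc,\uc)=0$. Then $(M_\uc,P_\uc)$ is a maximal $\tau_d$-rigid pair in $\mc$ with $|M_\uc|+|P_\uc|=|A|$, and the assignment $\uc\mapsto(M_\uc,P_\uc)$ is injective.
\end{theorem}

The same argument proves \cite[Theorems 1.3 and 1.2]{AHJKPT}. Here $\PP(N)$ denotes the part of the minimal projective resolution of $N$ lying in degrees $-d,\dots,0$.

\begin{theorem}[Theorem~\ref{thm:pair}, Corollary~\ref{cor:tilting}]\label{intro:silting}
The complex $\PP(M_\uc)\oplus P_\uc[d]$ is silting, and $M_\uc$ is a $d$-tilting module over $A/\Ann\uc$.
\end{theorem}

We construct the silting complex first, and read off the pair afterwards. For $M\in\mc$, write $tM$ for the $d$-torsion subobject and put $fM=M/tM$. Consider
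\[
\yc=\{Y\in\dc^{\leq0}\mid \Hom(Y,fM[i])=0\text{ for all }M\in\mc\text{ and }i\leq d-1\}
\]
inside $\dc=D^b(\modA)$. This subcategory contains $\uc$, and it is closed under extensions because it is defined by vanishing conditions. The key observation is that it is nevertheless controlled by $\uc$. Indeed, an object of $\yc$ with cohomology in degrees $1-d,\dots,0$ is represented by a complex $E$ over $\mc$ in the same degrees. The morphism $E\to fE$ is zero in $\dc$ by the definition of $\yc$, so $E$ is a direct summand of the complex $tE$ over $\uc$. This allows us to turn left $\uc$-approximations into left $\yc$-approximations. Applying Wakamatsu's lemma repeatedly, starting from $A$, then produces the silting complex.

Beyond standard homological algebra, we quote three results: the existence of $\mc$-resolutions, the Auslander--Smal{\o} criterion \eqref{eq:AS}, and the number of summands of a silting complex. None of them concerns $d$-torsion classes, and no result of \cite{AHJKPT}, \cite{Char} or \cite{AJST} is assumed. In particular, the $d$-cluster tilting subcategory of \cite[Theorem 1.4]{AHJKPT} is bypassed, and we do not reprove that theorem.

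Several ideas are borrowed. Coresolving $A$ by complexes $\PP(U)\oplus Q[d]$ and deducing maximality from the silting property is the strategy of \cite{AHJKPT}, and the morphism in Proposition~\ref{prop:approx} is modelled on one in \cite[Section 7.5]{AHJKPT}. The repeated use of Wakamatsu's lemma follows Auslander and Reiten's construction of tilting modules \cite{AR}. Gupta \cite{Gupta} showed that $(d+1)$-term silting complexes correspond to functorially finite positive torsion classes in $\dc^{[1-d,0]}$; see also \cite{Zhou}. Gupta also relates positive torsion classes to higher torsion classes, drawing on a preliminary version of \cite{AHJKPT}. Our use of $\yc$ is in the spirit of that correspondence, although we do not invoke it. The simplification comes from Lemma~\ref{lem:key} and its use in Proposition~\ref{prop:approx}.

\subsection*{Structure of the paper}
Section~\ref{sec:background} collects definitions and standard facts. In Section~\ref{sec:approx} we study $\yc$ and construct left $\yc$-approximations. These give the silting complex in Section~\ref{sec:silting}, from which Theorems~\ref{intro:main} and~\ref{intro:silting} are deduced in Section~\ref{sec:pairs}.

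\subsection*{Conventions and notation}
The integer $d\geq1$ and the finite-dimensional algebra $A$ over a field $k$ are fixed. Modules are finite-dimensional right modules, $D=\Hom_k(-,k)$, and $\nu=-\otimes_ADA$. Subcategories are full, additive and closed under direct summands and isomorphisms. We write $|X|$ for the number of isomorphism classes of indecomposable summands of $X$, and $\fac M$ for the quotients of modules in $\add M$.

Complexes are graded cohomologically. An undecorated $\Hom$ is taken in $\dc=D^b(\modA)$, which is $\Hom$-finite and Krull--Schmidt. The subcategories $\dc^{\leq n}$ and $\dc^{[m,n]}$ consist of the objects with cohomology in the indicated degrees. We regard $K^b(\proj A)$ as a subcategory of $\dc$, and denote by $\kc$ the objects isomorphic to a complex of projectives in degrees $-d,\dots,0$.

\section{Background and preliminaries}\label{sec:background}

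Nothing in this section is new. Short proofs are included to keep the paper independent of~\cite{AHJKPT}.

\subsection{Basic terminology}
A morphism $a\colon C\to X$ with $X$ in a subcategory $\xc$ is a \emph{left $\xc$-approximation} if $\Hom(a,X')$ is surjective for all $X'\in\xc$. It is \emph{minimal} if $ea=a$ forces $e\in\End(X)$ to be invertible. In a Krull--Schmidt category, any left approximation becomes minimal after projecting onto a suitable summand of $X$. Right approximations are dual.

We often use that a bounded complex $V$ is an iterated extension in $\dc$ of the objects $V^{-i}[i]$. We also use that, for $C\in\dc^{\leq0}$,
\begin{equation}\label{eq:K}
C\in\kc\iff\Hom(C,\dc^{\leq-d-1})=0.
\end{equation}
The forward implication holds for degree reasons. For the converse, replace $C$ by its minimal projective resolution, so that $\Hom(C,L[i])=\Hom_A(C^{-i},L)$ for every simple module $L$.

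\subsection{Higher homological algebra}
Let $\mc\subseteq\modA$ be \emph{$d$-cluster tilting}. This means that $\mc$ is functorially finite and that, for a module $N$,
\[
N\in\mc\iff\Ext^i_A(\mc,N)=0\text{ for }0<i<d\iff\Ext^i_A(N,\mc)=0\text{ for }0<i<d.
\]
In particular, $\mc$ contains the injective modules. If $M\in\mc$ and $V$ is a complex over $\mc$ in degrees $0,\dots,d-1$, then the canonical map gives
\begin{equation}\label{eq:shift}
H^i\Hom_A(M,V)\cong\Hom(M,V[i])\quad\text{for }i\leq d-1,
\end{equation}
since the rows $0<q<d$ of the spectral sequence $\Ext^q_A(M,V^p)\Rightarrow\Hom(M,V[p+q])$ vanish.

Every module $N$ has an \emph{$\mc$-resolution}, that is, an exact sequence
\begin{equation}\label{eq:res}
0\to R^{1-d}\to\cdots\to R^0\to N\to0
\end{equation}
with all $R^j\in\mc$; see \cite[Theorem 2.2.3]{Iyama} or \cite[Proposition 3.17]{Jasso} and its dual. By \eqref{eq:shift}, applied to $R[1-d]$, it stays exact under $\Hom_A(M,-)$ for $M\in\mc$.

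\begin{definition}[{\cite[Definition 1.1]{Jorgensen}}]\label{def:torsion}
A subcategory $\uc\subseteq\mc$ is a \emph{$d$-torsion class} if each $M\in\mc$ fits into an exact sequence
\[
0\to tM\to M\to V^0\to\cdots\to V^{d-1}\to0
\]
with $tM\in\uc$ and $V^j\in\mc$, such that the complex $\Hom_A(U,V)$ is acyclic for all $U\in\uc$.
\end{definition}

The module $fM=M/tM$ is isomorphic to $V$ in $\dc$. Hence \eqref{eq:shift} gives
\begin{equation}\label{eq:vanish}
\Ext^i_A(\uc,fM)=0\quad\text{for }M\in\mc\text{ and }0\leq i\leq d-1,
\end{equation}
as also noted in \cite[Section 3.1]{AHJKPT}. Together with $tM\in\uc$, this is all we need from the definition. The case $i=0$ shows that any morphism from an object of $\uc$ to $M$ has image in $tM$. Thus $t$ and $f$ are additive functors on $\mc$.

A module $N\in\uc$ is \emph{$\Ext^d$-projective} in $\uc$ if $\Ext^d_A(N,\uc)=0$. If these modules form the subcategory $\add M$, then $M$ is an \emph{$\Ext^d$-projective generator} of $\uc$.

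\subsection{Higher \texorpdfstring{$\tau$}{tau}-tilting theory}
For a module $N$, let $\PP(N)=(P^{-d}\to\cdots\to P^0)$ be the first $d+1$ terms of its minimal projective resolution, and set
\[
\tau_dN=\Ker(\nu P^{-d}\to\nu P^{1-d})=\tau\Omega^{d-1}N.
\]
By \cite[Proposition 5.8]{AS}, modules $M$ and $X$ satisfy $\Hom_A(M,\tau X)=0$ if and only if $\Ext^1_A(X,\fac M)=0$. For $X=\Omega^{d-1}N$, this reads
\begin{equation}\label{eq:AS}
\Hom_A(M,\tau_dN)=0\iff\Ext^d_A(N,\fac M)=0.
\end{equation}

\begin{definition}[\cite{JJ}]\label{def:maximal}
Let $M\in\mc$ and $P\in\proj A$. Then $(M,P)$ is a \emph{maximal $\tau_d$-rigid pair} in $\mc$ if the following hold for all $N\in\mc$ and $Q\in\proj A$:
\begin{enumerate}
\item $N\in\add M$ if and only if $\Hom_A(M,\tau_dN)$, $\Hom_A(N,\tau_dM)$ and $\Hom_A(P,N)$ vanish.
\item $Q\in\add P$ if and only if $\Hom_A(Q,M)=0$.
\end{enumerate}
\end{definition}

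\subsection{Silting theory}
An object $S\in K^b(\proj A)$ is \emph{silting} if $\Hom(S,S[i])=0$ for $i>0$ and $A$ lies in the thick subcategory generated by $S$. In this case $|S|=|A|$ by \cite[Corollary 2.28]{AI}.

For $N\in\modA$ and $Q\in\proj A$, put $\PP(N,Q)=\PP(N)\oplus Q[d]$. The next lemma translates between pairs and complexes; compare \cite[Lemma 3.4]{AIR} and \cite[Theorem 3.4]{MM}.

\begin{lemma}\label{lem:dictionary}
Let $N,N'\in\mc$ and $Q,Q'\in\proj A$.
\begin{enumerate}
\item The indecomposable summands of $\PP(N,Q)$ are the objects $\PP(N_0)$ and $Q_0[d]$, where $N_0$ and $Q_0$ are indecomposable summands of $N$ and $Q$. Hence $|\PP(N,Q)|=|N|+|Q|$.
\item The following are equivalent:
\begin{enumerate}
\item $\Hom(\PP(N,Q),\PP(N',Q')[i])=0$ for all $i>0$;
\item $\Hom(\PP(N,Q),N'[i])=0$ for all $i>0$;
\item $\Hom_A(N',\tau_dN)=0$ and $\Hom_A(Q,N')=0$.
\end{enumerate}
\end{enumerate}
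\end{lemma}

\begin{proof}
By minimality of the resolution, an endomorphism of $\PP(N_0)$ is invertible as soon as it induces an automorphism of $N_0$. So $\End(\PP(N_0))$ is local, and (1) follows.

The cone of $\PP(N',Q')\to N'$ lies in $\dc^{\leq-d-1}$, so (a) and (b) are equivalent by \eqref{eq:K}. The group in (b) is $\Ext^i_A(N,N')=0$ for $0<i<d$, and it is zero for $i>d$. For $i=d$ it is the direct sum of $\Hom_A(Q,N')$ and the cokernel of $\Hom_A(P^{1-d},N')\to\Hom_A(P^{-d},N')$. Since $D\Hom_A(P^j,N')\cong\Hom_A(N',\nu P^j)$, this cokernel is dual to $\Hom_A(N',\tau_dN)$.
\end{proof}

We will use the following dimension shift twice.

\begin{lemma}\label{lem:split}
Let $Z_{j+1}\to W_j\to Z_j\to Z_{j+1}[1]$ be triangles in $\dc$ for $j=0,\dots,d$. Suppose that $Z_0\in\kc$, that $Z_{d+1}\in\dc^{\leq0}$, and that $\Hom(Z_0,W_j[i])=0$ for all $j$ and all $i>0$. Then $W_0\cong Z_0\oplus Z_1$.
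\end{lemma}

\begin{proof}
The triangles give injections
\[
\Hom(Z_0,Z_1[1])\hookrightarrow\Hom(Z_0,Z_2[2])\hookrightarrow\cdots\hookrightarrow\Hom(Z_0,Z_{d+1}[d+1]).
\]
The last group is zero by \eqref{eq:K}, so the triangle for $j=0$ splits.
\end{proof}

\section{Approximations in the derived category}\label{sec:approx}

The following setup is in force for the rest of the paper.

\begin{setup}\label{setup}
Let $\uc$ be a functorially finite $d$-torsion class in $\mc$, and define
\begin{align*}
\yc&=\{Y\in\dc^{\leq0}\mid\Hom(Y,fM[i])=0\text{ for all }M\in\mc\text{ and }i\leq d-1\},\\
\cc&=\{C\in\dc^{\leq0}\mid\Hom(C,\yc[1])=0\}.
\end{align*}
\end{setup}

As $\mc$ is functorially finite in $\modA$, every module has a left $\uc$-approximation. Both $\yc$ and $\cc$ are closed under extensions, and
\[
\yc[1]\subseteq\yc,\qquad\dc^{\leq-d}\subseteq\yc,\qquad\uc\subseteq\yc.
\]
The first two inclusions are immediate, and the third is \eqref{eq:vanish}. They imply that $\Hom(\cc,\yc[i])=0$ for all $i>0$, and that $\cc\subseteq\kc$ by \eqref{eq:K}. Moreover, $\PP(U,Q)\in\yc$ for $U\in\uc$ and $Q\in\proj A$, as it is an extension of $U$ by an object of $\dc^{\leq-d}$. Finally, $A\in\cc$ because $\yc\subseteq\dc^{\leq0}$.

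We begin with a statement about $\mc$ alone. It is an analogue for $\dc^{[1-d,0]}$ of \cite[Theorem 3.1]{IY}.

\begin{lemma}\label{lem:complex}
Every $Z\in\dc^{[1-d,0]}$ is isomorphic to a complex over $\mc$ in degrees $1-d,\dots,0$.
\end{lemma}

\begin{proof}
Truncating an injective resolution, we represent $Z$ by a complex in degrees $1-d,\dots,0$ whose terms in negative degrees are injective. Let $N$ be its term in degree $0$. Then $Z$ is the cone of a chain map $I\to N$, where $I$ is a complex of injectives in degrees $2-d,\dots,0$ (and $I=0$ if $d=1$). Choose an $\mc$-resolution $R\to N$ as in \eqref{eq:res}. It stays exact under each $\Hom_A(I^j,-)$, so $I\to N$ lifts, degree by degree, to a chain map $I\to R$. The cone of this lift is the required complex.
\end{proof}

The next lemma replaces closure under $d$-extensions and $d$-quotients.

\begin{lemma}\label{lem:key}
Every $Z\in\yc\cap\dc^{[1-d,0]}$ is a direct summand in $\dc$ of a complex over $\uc$ in degrees $1-d,\dots,0$.
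\end{lemma}

\begin{proof}
Represent $Z$ by a complex $E$ as in Lemma~\ref{lem:complex}. Applying $t$ and $f$ termwise gives a short exact sequence of complexes, and hence a triangle
\[
tE\to Z\to fE\to tE[1].
\]
The complex $fE$ is an iterated extension of the objects $fE^{-i}[i]$ with $0\leq i\leq d-1$. Therefore $\Hom(Z,fE)=0$ by the definition of $\yc$, and $tE\to Z$ is a split epimorphism.
\end{proof}

We can now pass from left $\uc$-approximations to left $\yc$-approximations.

\begin{proposition}\label{prop:approx}
Every $C\in\cc$ has a minimal left $\yc$-approximation, and its target has the form $\PP(U,Q)$ with $U\in\uc$ and $Q\in\proj A$.
\end{proposition}

\begin{proof}
Represent $C$ by a complex of projectives in degrees $-d,\dots,0$, and let $q\colon C\to C^{-d}[d]$ be the projection. Let $u\colon C\to H^0(C)\to U$ be given by a left $\uc$-approximation of $H^0(C)$. Any morphism from $C$ to a module factors through $H^0(C)$, so $u$ is a left $\uc$-approximation of $C$. The cone of $\varepsilon\colon\PP(U)\to U$ lies in $\dc^{\leq-d-1}$, so \eqref{eq:K} gives $\tilde u\colon C\to\PP(U)$ with $\varepsilon\tilde u=u$. By Lemma~\ref{lem:dictionary}(1), it suffices to prove that
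\[
(\tilde u,q)\colon C\to\PP(U)\oplus C^{-d}[d]
\]
is a left $\yc$-approximation.

Let $g\colon C\to Y$ with $Y\in\yc$, and consider the truncation triangle
\[
Y'\to Y\xrightarrow{\pi}Z\to Y'[1]\qquad\text{with }Y'\in\dc^{\leq-d}\text{ and }Z\in\dc^{[1-d,0]}.
\]
As $Y$ and $Y'[1]$ lie in $\yc$, so does $Z$. By Lemma~\ref{lem:key}, it is a summand of a complex $V$ over $\uc$ in degrees $1-d,\dots,0$. The quotient complex $V/V^0$ lies in $\yc[1]$. Hence every morphism $C\to V$ factors through $V^0\in\uc$, and so through $u$. It follows that $\pi g=hu$ for some $h\colon U\to Z$.

We have $\Hom(\PP(U),Y'[1])=0$ by \eqref{eq:K}, so $h\varepsilon=\pi\tilde h$ for some $\tilde h\colon\PP(U)\to Y$. Then $\pi(g-\tilde h\tilde u)=0$, so $g-\tilde h\tilde u$ factors through $Y'$. The kernel of the chain map $q$ is a complex of projectives in degrees greater than $-d$, and thus has no non-zero morphism to $Y'$. Therefore $g-\tilde h\tilde u$ factors through $q$, as required.
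\end{proof}

\section{From \texorpdfstring{$d$}{d}-torsion classes to silting complexes}\label{sec:silting}

Given Proposition~\ref{prop:approx}, the construction of the silting complex is formal. We first recall the proof of Wakamatsu's lemma in the form we need; cf.\ \cite[Lemma 2.1]{JorgensenAR}.

\begin{lemma}\label{lem:wakamatsu}
Let $C\xrightarrow{a}X\xrightarrow{b}C'\xrightarrow{c}C[1]$ be a triangle, where $C\in\cc$ and $a$ is a minimal left $\yc$-approximation. Then $C'$ and $X$ lie in $\cc$.
\end{lemma}

\begin{proof}
Clearly $C'\in\dc^{\leq0}$. Given $\delta\colon C'\to Y[1]$ with $Y\in\yc$, form a triangle $Y\to E\xrightarrow{p}X\xrightarrow{\delta b}Y[1]$. Then $E\in\yc$. As $\delta ba=0$, the morphism $a$ lifts to $E$, and the lift factors through $a$. So $a=pra$ for some $r\colon X\to E$. By minimality $pr$ is invertible, whence $\delta b=0$. Thus $\delta=g[1]c$ for some $g\colon C\to Y$. Since $g$ factors through $a$ and $a[1]c=0$, we get $\delta=0$. This shows that $C'\in\cc$, and then $X\in\cc$ by closure under extensions.
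\end{proof}

Starting from $C_0=A$, Proposition~\ref{prop:approx} and Lemma~\ref{lem:wakamatsu} give triangles
\begin{equation}\label{eq:tower}
C_j\to X_j\to C_{j+1}\to C_j[1]\qquad\text{for }j=0,\dots,d,
\end{equation}
with all terms in $\cc$ apart from the shifts $C_j[1]$, and with $C_j\to X_j$ a minimal left $\yc$-approximation. Let $S$ be the basic object with $\add S=\add(X_0\oplus\dots\oplus X_d)$. Then $S\in\cc\cap\yc$, and
\begin{equation}\label{eq:S}
S\cong\PP(M,P)\qquad\text{for basic modules }M\in\uc\text{ and }P\in\proj A
\end{equation}
by Proposition~\ref{prop:approx} and Lemma~\ref{lem:dictionary}(1). Part (2) below is a well-known property of silting objects (cf.\ \cite[Proposition 2.23]{AI}), which is easily checked directly here.

\begin{theorem}\label{thm:silting}
The object $S$ has the following properties:
\begin{enumerate}
\item It is silting, and $C_d\in\add S$.
\item If $Z\in\kc$ satisfies $\Hom(S,Z[i])=0=\Hom(Z,S[i])$ for all $i>0$, then $Z\in\add S$.
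\end{enumerate}
\end{theorem}

\begin{proof}
Since $S\in\cc\cap\yc$, we have $\Hom(S,S[i])=0$ for $i>0$. Lemma~\ref{lem:split} applies to \eqref{eq:tower} with $Z_j=C_{d+1-j}$ and $W_j=X_{d-j}$, and shows that $C_d$ is a summand of $X_d$. By \eqref{eq:tower}, the object $A$ is therefore an iterated extension of objects of $\add S[-j]$ with $0\leq j\leq d$. This proves (1).

For (2), put $Z_0=Z$ and choose triangles $Z_{j+1}\to W_j\to Z_j\to Z_{j+1}[1]$ in which $W_j\to Z_j$ is a right $\add S$-approximation. The long exact sequences show inductively that $\Hom(S,Z_j[i])=0$ for all $j$ and all $i>0$. By the above description of $A$, also $H^i(Z_j)=\Hom(A,Z_j[i])=0$ for $i>0$. Lemma~\ref{lem:split} now shows that $Z$ is a summand of $W_0$.
\end{proof}

We illustrate the construction with the running example of \cite{AHJKPT}.

\begin{example}
Let $d=2$ and let $A$ be given by the quiver $1\to2\to3$ with the path of length two equal to zero. Write $P_i$ for the indecomposable projectives and $L$ for the top of $P_1$. Then $\mc=\add(A\oplus L)$ is $2$-cluster tilting and contains the $2$-torsion class $\uc=\add(P_1\oplus L)$. The triangles \eqref{eq:tower} have
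\[
X_0=P_1\oplus P_1,\qquad C_1=(P_2\to P_1)\oplus P_3[1],\qquad X_1=\PP(L),\qquad C_2=X_2=(P_3\oplus P_3)[2].
\]
Hence $S=\PP(P_1\oplus L,P_3)$, in agreement with \cite[Section 8.4]{AHJKPT}.
\end{example}

\section{From silting complexes to \texorpdfstring{$\tau_d$}{tau-d}-tilting theory}\label{sec:pairs}

It remains to identify the pair $(M,P)$ in \eqref{eq:S}.

\begin{theorem}\label{thm:pair}
The pair $(M,P)$ has the following properties:
\begin{enumerate}
\item It is a maximal $\tau_d$-rigid pair in $\mc$, and $|M|+|P|=|A|$.
\item The module $P$ is the maximal basic projective module with $\Hom_A(P,\uc)=0$.
\item The module $M$ is an $\Ext^d$-projective generator of $\uc$.
\item We have $\uc=\fac M\cap\mc$.
\end{enumerate}
In particular, $(M,P)=(M_\uc,P_\uc)$, this pair determines $\uc$, and $\PP(M_\uc)\oplus P_\uc[d]$ is silting.
\end{theorem}

\begin{proof}
(1) As $S$ is silting, Lemma~\ref{lem:dictionary} gives $|M|+|P|=|S|=|A|$, as well as $\Hom_A(M,\tau_dM)=0$ and $\Hom_A(P,M)=0$. This yields the ``only if'' parts of Definition~\ref{def:maximal}. Conversely, suppose that $N\in\mc$ and $Q\in\proj A$ satisfy the vanishing conditions in that definition. By Lemma~\ref{lem:dictionary}(2), we may apply Theorem~\ref{thm:silting}(2) to $Z=\PP(N,Q)$. Hence $N\in\add M$ and $Q\in\add P$.

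(2) Since $S\in\cc$ and $\uc\subseteq\yc$, Lemma~\ref{lem:dictionary}(2) gives
\begin{equation}\label{eq:perp}
\Hom_A(\uc,\tau_dM)=0\qquad\text{and}\qquad\Hom_A(P,\uc)=0.
\end{equation}
A projective $Q$ with $\Hom_A(Q,\uc)=0$ satisfies $\Hom_A(Q,M)=0$, and so lies in $\add P$ by (1).

(3) The module $M$ is $\Ext^d$-projective in $\uc$ by \eqref{eq:perp} and \eqref{eq:AS}. Let $N$ be any $\Ext^d$-projective in $\uc$, so that $\Ext^i_A(N,\uc)=0$ for $1\leq i\leq d$. Let $L\in\fac M$. Then $\Hom_A(L,fM')=0$ for all $M'\in\mc$, which means that $L[d-1]\in\yc$. By Lemma~\ref{lem:key}, the object $L[d]$ is a summand of an iterated extension of objects of $\uc[1],\dots,\uc[d]$. Hence $\Ext^d_A(N,L)=0$. Now \eqref{eq:AS} gives $\Hom_A(M,\tau_dN)=0$. Together with \eqref{eq:perp} and (1), this shows that $N\in\add M$.

(4) For $U\in\uc$, every morphism $A\to U$ factors through $X_0$, and hence through $H^0(X_0)\in\add M$. So $\uc\subseteq\fac M$. Conversely, let $N\in\fac M\cap\mc$. Then $fN\in\fac M$, while $\Hom_A(M,fN)=0$ by \eqref{eq:vanish}. Thus $fN=0$ and $N=tN\in\uc$.
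\end{proof}

This completes the proof of Theorem~\ref{intro:main} and of the first half of Theorem~\ref{intro:silting}. The second half, which was not needed above, follows by base change. Let $B=A/\Ann\uc$, where $\Ann\uc$ is the ideal of elements annihilating every module in $\uc$.

\begin{corollary}\label{cor:tilting}
The $B$-module $M$ is $d$-tilting. That is, $\operatorname{pd}_BM\leq d$, we have $\Ext^i_B(M,M)=0$ for $i>0$, and there is an exact sequence $0\to B\to M_0\to\cdots\to M_d\to0$ with $M_j\in\add M$.
\end{corollary}

\begin{proof}
The module $t(DA)$ is the sum of the images of all morphisms $U\to DA$ with $U\in\uc$. It is therefore spanned by the functionals $a\mapsto\lambda(xa)$, where $U\in\uc$, $x\in U$ and $\lambda\in DU$. Their common kernel is $\Ann\uc$, so $DB=t(DA)\in\uc$. For $C\in\cc$, represented by a complex of projectives in degrees $-d,\dots,0$, we obtain
\[
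DH^{-i}(C\otimes_AB)\cong\Hom(C,DB[i])=0\quad\text{for }i>0.
\]
Thus $C\otimes_AB$ is a projective resolution of the $B$-module $H^0(C)\otimes_AB$. Taking $C=\PP(M)$ gives $\operatorname{pd}_BM\leq d$ and $\Ext^i_B(M,M)\cong\Hom(\PP(M),M[i])=0$ for $i>0$. Moreover, $-\otimes_AB$ turns the triangles \eqref{eq:tower} into short exact sequences. These splice to an exact sequence
\[
0\to B\to H^0(X_0)\to\cdots\to H^0(X_{d-1})\to H^0(C_d)\to0,
\]
whose terms after $B$ lie in $\add M$ by Theorem~\ref{thm:silting}(1).
\end{proof}

\end{document}
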